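\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,geometry}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\dbar}{\bar{\partial}}
\newcommand{\w}{\wedge}
\newcommand{\Ok}{\mathscr{O}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\Rs}{\mathscr{R}}
\newcommand{\Ss}{\mathscr{S}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Ls}{\mathcal{L}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Ps}{\mathcal{P}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\ia}{\mathfrak{a}}
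\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\sep}{\begin{center}---\end{center}}
\numberwithin{equation}{section}

\title[A multiplicative Dolbeault-Grothendieck lemma]{A multiplicative and functorial Dolbeault-Grothendieck lemma on complex spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be an arbitrary complex space. We construct a canonical fine sheaf of differential graded algebras that consists of the smooth $(0,*)$-forms on the regular part of $X$, is flat over $\Ok_X$, and gives a Dolbeault resolution of every $\Ok_X$-module. It lies in a larger resolution, which has pullbacks under all holomorphic maps. It contains a smaller one, which consists of $L^2_{loc}$-forms when $X$ is reduced. We show that neither of these extra properties can be combined with those of the first resolution.
\end{abstract}

\maketitle

\section{Introduction}

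On a complex manifold $X$ of dimension $n$, the smooth $(0,*)$-forms make up a complex
\begin{equation}\label{dolb}
0\to\Ok_X\to\E_X^0\stackrel{\dbar}{\longrightarrow}\E_X^1\stackrel{\dbar}{\longrightarrow}\cdots\stackrel{\dbar}{\longrightarrow}\E_X^n\to0,
\end{equation}
which is exact by the Dolbeault-Grothendieck lemma. Much of its usefulness comes from three further properties. Forms can be multiplied, they can be pulled back by holomorphic maps, and by Malgrange's theorem, \cite{Mal}, the sheaves $\E^q_X$ are flat over $\Ok_X$. On a singular space \eqref{dolb} need not be exact. In this paper we enlarge it, on every complex space, to a canonical resolution with all three properties.

Ancona and Gaveau, \cite{AG}, obtained resolutions, among them flat ones, from forms on a desingularization that satisfy conditions along the exceptional divisor. They treat certain normal spaces with smooth singular locus. Andersson and Samuelsson, \cite[Theorem~1.2]{AS}, found a resolution $\mathscr A_X$ by currents that are smooth on $X_{reg}$, for every reduced $X$ of pure dimension. This was extended to non-reduced spaces of pure dimension without embedded components by Andersson and L\"ark\"ang, \cite{AL}, and to $(p,q)$-forms in \cite{SK}, \cite{ALLS}. These sheaves are generated by iterating integral operators. They are modules over the smooth forms, but the construction provides neither products nor pullbacks, and integrability of the sections is known only in special cases, see, e.g., \cite{LR}. In another direction, Baran, \cite{Baran}, has constructed soft flat resolutions, with pullback maps, on arbitrary complex spaces. His complexes consist of \v Cech cochains of forms on ambient manifolds, relative to an atlas of embeddings, rather than of forms on $X$.

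\sep

\noindent Let $X$ be any (paracompact) complex space. Let $X_{sing}$ be the union of the singular locus of $X_{red}$ and the embedded components of $X$, and let $X_{reg}$ be its complement. Locally, $\Ok_X=\Ok_M/\J$ for a complex manifold $M$. At a point of $X_{reg}$ there are coordinates $(s,w)$ on $M$ such that $X_{red}=\{w=0\}$, and the algebra of smooth $(0,*)$-forms on $X$ is
\begin{equation}\label{smooth}
\E_X=\E_M/(\J,\bar w,d\bar w).
\end{equation}
If $X$ has no embedded components, then $\E_X$ is defined on all of $X$ as $\E_M$ modulo the forms that vanish on $X_{reg}$ in this sense, cf.\ \cite{AS}, \cite{AL}. The following example shows which forms we are going to add.

\begin{example}
At $0\in\C$, consider sums of smooth forms and forms $t^{-k}(\bar t\gamma+\gamma'd\bar t)$, where $\gamma,\gamma'$ are smooth functions. They constitute an algebra that is closed under $\dbar$. The poles cause no residues, since $\bar t$ and $d\bar t$ annihilate $\dbar(1/t^k)$, and the algebra contains no meromorphic function with a pole. Evaluation at $0$ extends to the whole algebra if the new forms are given the value $0$.
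\end{example}

In general we add, for each analytic set $Z\subset X_{sing}$, the forms that look like this on a modification centered over $Z$. By a \emph{dg algebra} on $X$ we mean a sheaf of graded commutative $\Ok_X$-algebras with an $\Ok_X$-linear differential $\dbar$ that satisfies Leibniz' rule.

\begin{theorem}\label{main}
On every complex space $X$ there is a canonical fine dg algebra $\Rs_X=\bigoplus_q\Rs_X^q$ with the following properties.
\begin{itemize}
\item[(i)] $\Rs_X=\E_X$ on $X_{reg}$, and $\Rs^q_X=0$ for $q>\dim X$.
\item[(ii)] Each $\Rs_X^q$ is flat over $\Ok_X$.
\item[(iii)] For every $\Ok_X$-module $\F$, in particular for $\F=\Ok_X$, the complex
\[
0\to\F\to\F\otimes_{\Ok_X}\Rs_X^0\stackrel{\dbar}{\longrightarrow}\F\otimes_{\Ok_X}\Rs_X^1\stackrel{\dbar}{\longrightarrow}\cdots
\]
is exact.
\item[(iv)] If $X$ has no embedded components, then $\E_X$ is a subalgebra of $\Rs_X$, and a section of $\Rs_X$ is determined by its restriction to $X_{reg}$.
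\item[(v)] If $X$ is reduced and of pure dimension, then $\Rs^q_X$ is a sheaf of locally almost semi-meromorphic $(0,q)$-currents, and its differential is $\dbar$ in the sense of currents.
\end{itemize}
\end{theorem}

As in \cite{AS}, a current is almost semi-meromorphic if it is the direct image, under a modification, of the principal value of a smooth form divided by a holomorphic section. Thus $\Rs_X$ has all the properties listed in \cite[Theorem~1.2]{AS}. Since fine sheaves are acyclic, we get a Dolbeault isomorphism with arbitrary coefficients.

\begin{corollary}
For every complex space $X$ and every $\Ok_X$-module $\F$,
\[
H^q(X,\F)\simeq H^q\big(\Gamma(X,\F\otimes_{\Ok_X}\Rs_X),\dbar\big),\quad q\ge0,
\]
and cup products are induced by the product in $\Rs_X$.
\end{corollary}

To obtain pullbacks we allow the forms to be singular on larger sets.

\begin{theorem}\label{functor}
For every complex space $X$ and every analytic subset $\Sigma\supset X_{sing}$ there is a canonical fine dg algebra $\Ss_{X,\Sigma}$ that equals $\E_X$ on $X\setminus\Sigma$, vanishes in degrees above $\dim X$, and satisfies \emph{(ii)}, \emph{(iii)} and \emph{(v)} of Theorem~\ref{main}. These algebras increase with $\Sigma$, and $\Ss_{X,X_{sing}}=\Rs_X$. A holomorphic map $f\colon X_1\to X$ with $f^{-1}\Sigma\subset\Sigma_1$ induces a homomorphism of dg algebras
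\[
f^*\colon\Ss_{X,\Sigma}\to f_*\Ss_{X_1,\Sigma_1},
\]
which extends the pullback of smooth forms and is compatible with composition.

In particular, $\Ss_X:=\Ss_{X,X}$ is functorial for all holomorphic maps. If $Y\subset X$ is a closed subspace with ideal $\J_Y$, then $\Ss_Y=\Ss_X/\J_Y\Ss_X$.
\end{theorem}

On a manifold, $\Ss_X$ is larger than $\E_X$. One would like a single resolution that has all pullbacks and is the classical one on manifolds. This is impossible, even if products and flatness are given up.

\begin{theorem}\label{nogo}
One cannot assign a complex of sheaves $\mathscr C_X$ to each reduced complex space $X$, and a morphism of complexes $f^*$ to each holomorphic map $f$, compatibly with composition, so that
\begin{itemize}
\item[(a)] for manifolds one gets $(\E_X,\dbar)$ with the usual pullbacks,
\item[(b)] $\mathscr C^q_X=0$ for $q>\dim X$,
\item[(c)] $\mathscr C_X$ is exact in positive degrees.
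\end{itemize}
\end{theorem}

\sep

\noindent The poles are needed for flatness, but not for exactness.

\begin{theorem}\label{nopoles}
There are canonical fine dg subalgebras $\Ss^\circ_{X,\Sigma}\subset\Ss_{X,\Sigma}$ that contain the smooth forms, are preserved by the pullbacks in Theorem~\ref{functor}, and are resolutions of $\Ok_X$. If $X$ is reduced, then each germ of $\Rs_X^\circ:=\Ss^\circ_{X,X_{sing}}$ becomes smooth on some local resolution of singularities. The sections of $\Rs^\circ_X$ are then in $L^2_{loc}$ on $X$, and those of degree $0$ are continuous.
\end{theorem}

Here $L^2_{loc}$ refers to the metrics induced by local embeddings. For instance, if $\phi$ is a smooth $\dbar$-closed $(0,q)$-form, $q\geq1$, on a reduced Stein space, then $\dbar u=\phi$ has a solution in $L^2_{loc}(X)$ that is smooth on $X_{reg}$. A flat resolution cannot in general consist of locally integrable forms, see Example~\ref{lines}.

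The algebras $\Ss_{X,\Sigma}$ lie in the intrinsic complex $\Dom\dbar_X$ of \cite{AS}, when the latter is defined. It was asked in \cite[Section~4]{AS} whether that complex is itself exact. Proposition~\ref{dom} shows that in general it is not.

Our method gives no integral formulas, and we claim no inclusion between $\Rs_X$ and $\mathscr A_X$. We also leave open whether there is a resolution by forms that are bounded in all degrees.

\smallskip

Section~\ref{nullsec} contains a formal Poincar\'e lemma along a normal crossings divisor. In Section~\ref{Nsec} we define $\Ss_M$ and its pullbacks for manifolds $M$, and in Section~\ref{embsec} we prove flatness and exactness, one stratum at a time. The Nullstellensatz in Section~\ref{nsssec} is what makes $\Ss_M/\J\Ss_M$ an intrinsic sheaf of forms on $X$. Theorems~\ref{main}, \ref{functor} and \ref{nopoles} are proved in Section~\ref{intsec}. The counterexamples, including the proof of Theorem~\ref{nogo}, are in Section~\ref{exsec}.

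\section{The notion of null form}\label{nullsec}

Let $M$ be a complex manifold. Unless otherwise stated, forms have bidegree $(0,*)$. Holomorphic vector fields act on forms coefficientwise in holomorphic coordinates. We use two theorems of Malgrange, \cite[Chapter~VI]{Mal}, about complex-valued functions.
\begin{itemize}
\item[(M1)] The ring of germs of smooth functions is flat over the ring of germs of real analytic functions, and hence over $\Ok$.
\item[(M2)] A smooth function belongs to the ideal generated by finitely many real analytic functions if its Taylor series at each point belongs to the ideal generated by their Taylor series.
\end{itemize}
If $\pi$ is a proper map, then $\pi_*$ is exact on $C^\infty$-modules, since they are fine. For the same reason $\pi_*$ preserves quasi-isomorphisms between bounded complexes whose terms are $C^\infty$-modules.

Let $i\colon S\to M$ be a closed complex submanifold, given by $w=0$ in local coordinates $(s,w)$. The tuple $w$ may be empty.

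\begin{definition}
A smooth form is \emph{null along $S$} if, near each point of $S$, it belongs to the ideal $(\bar w,d\bar w)$ of $\E_M$.
\end{definition}

The quotient by this ideal is Yu's Dolbeault algebra of the formal neighborhood of $S$, \cite{Yu}, where the condition in the next lemma is taken as the definition.

\begin{lemma}\label{crit}
A smooth form $\gamma$ is null along $S$ if and only if $i^*\partial_w^\alpha\gamma=0$ for all $\alpha$. In particular, the condition is closed in the $C^\infty$-topology, and it suffices to check it on a dense open subset of $S$.
\end{lemma}

\begin{proof}
Necessity is clear. Conversely, let $c$ be the coefficient in $\gamma$ of some $d\bar s_I$. Each term of its Taylor series in $w,\bar w$ contains a factor $\bar w_j$. By Borel's theorem we may assume, modulo $(\bar w)$, that $c$ vanishes to infinite order on $S$. Then $c=\sum\bar w_j(w_jc/|w|^2)$.
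\end{proof}

Let $D$ be a reduced divisor with simple normal crossings, possibly empty. We say that $S$ is \emph{transversal} to $D$ if at each point of $S$ there are coordinates $\zeta=(t_1,\dots,t_r,s,w)$ such that $S=\{w=0\}$ and $D=\{t=0\}$, where $t=t_1\cdots t_r$. Assume that this is so. Let $\Ls_D$ be the sheaf of smooth forms that are null along each component of $D$, let $\Ls_{D,S}\subset\Ls_D$ consist of those that are also null along $S$, and put
\[
\Q=\Ls_D/\Ls_{D,S}.
\]
We write $(*D)$ for localization at $t$. For a closed set $B$, let $\V_B$ be the sheaf of smooth forms that vanish to infinite order on $B$. All these sheaves are complexes under $\dbar$.

If a holomorphic map takes one submanifold into another, then it pulls back forms that are null along the latter to forms that are null along the former. Hence, if $g\colon M_1\to M$ is holomorphic and the set $D_1=g^{-1}D$ is a simple normal crossings divisor, then
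\begin{equation}\label{pull}
g^*\Ls_D\subset\Ls_{D_1},\qquad g^*\Ls_D(*D)\subset\Ls_{D_1}(*D_1).
\end{equation}

By Lemma~\ref{crit}, if $\bar t_ic$ is null along $S$ or along $\{t_j=0\}$, $j\ne i$, then so is $c$. It follows that a section of $\Ls_D$ has a unique local representation
\begin{equation}\label{basis}
\sum_Ic_I\theta_I,\qquad\theta_I=\Big(\prod_{i\le r,\ i\notin I}\bar t_i\Big)d\bar\zeta_I,\quad c_I\in C^\infty.
\end{equation}
It lies in $\Ls_{D,S}$ precisely when $c_I\in(\bar w)$ for all $I$ such that $\theta_I$ contains no $d\bar w_j$.

\begin{proposition}\label{local}
The sheaf $\Q$ is flat over $\Ok_M$ and vanishes in degrees above $\dim S$. The natural maps
\[
\V_D/\V_{D\cup S}\to\Q\to\Q(*D)
\]
are quasi-isomorphisms.
\end{proposition}

\begin{proof}
Outside $S$ all three complexes vanish. At a point of $S$, the stalk of $\Q$ is free over $C^\infty/(\bar w)$ on those $\theta_I$ that contain no $d\bar w_j$. By (M1) and base change, $C^\infty/(\bar w)$ is flat over $\C\{\zeta,\bar\zeta\}/(\bar w)$, which is flat over $\C\{\zeta\}$. This proves the first statement.

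We claim that $\V_D\subset\Ls_D$ and $\V_{D\cup S}\subset\Ls_{D,S}$ are quasi-isomorphisms. Since $t$ acts bijectively on $\V_D$ and $\V_{D\cup S}$, and localization is exact, the same then holds for $\V_D\subset\Ls_D(*D)$ and $\V_{D\cup S}\subset\Ls_{D,S}(*D)$, and the proposition follows.

To prove the claim we work in a coordinate polydisc. Let $S_1,\dots,S_l$ be the hyperplanes $\{t_i=0\}$, with or without $S$ added. They are defined by disjoint groups of coordinates. Let $H_i$ be the complex of smooth forms that vanish to infinite order on $S_1,\dots,S_i$ and are null along $S_{i+1},\dots,S_l$. It suffices to show that each $H_{i-1}/H_i$ is acyclic. If $S_i=\{v=0\}$, then Taylor expansion embeds this quotient in the complex of formal sums
\[
\sum_{|\beta|+|J|>0}v^\alpha\bar v^\beta\,d\bar v_J\w c_{\alpha\beta J},
\]
where the $c_{\alpha\beta J}$ are forms in the remaining variables that satisfy the conditions along $S_\nu$, $\nu\ne i$. The embedding is onto by Borel's construction. Indeed, if the terms are multiplied by cutoff functions in $v$ whose supports shrink fast enough, then the series converges in $C^\infty$, and each term lies in the closed subspace $H_{i-1}$. Let $\iota$ be contraction with $\sum\bar v_j\partial/\partial\bar v_j$. On the formal sums, $\dbar\iota+\iota\dbar$ multiplies each term by $|\beta|+|J|$. It is therefore an automorphism of the complex that is homotopic to zero, so the complex is acyclic.
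\end{proof}

\section{The sheaves $\N_Z$ and $\Ss_M$}\label{Nsec}

Let $Z$ be a nowhere dense analytic subset of an open set $U\subset M$. A \emph{model} for $Z$ is the blow-up $\pi\colon U'\to U$ of a coherent ideal $\ia$ with zero set $Z$, such that $U'$ is smooth and $D=\pi^{-1}Z$ has simple normal crossings. A holomorphic map to $U$ lifts to $U'$ if it makes $\ia$ invertible.

We use Hironaka's theorems, \cite{Hir}, \cite{BM}, in the following form, where $U$ may be shrunk around a given point. Given finitely many coherent ideals on $U$, or on a model for $Z$, whose zero sets lie over $Z$, there is a (dominating) model on which they are all invertible. If $S\subset U\setminus Z$ is a submanifold and $S\cup Z$ is analytic, then one can also arrange that the closure $S'$ of $\pi^{-1}S$ is smooth and transversal to $D$. Such a model is \emph{adapted} to $S$. Here we have combined principalization and embedded resolution with the standard fact that, locally over $U$, a finite composition of blow-ups with centers over $Z$ is the blow-up of a single ideal with zero set in $Z$. In particular, the models over neighborhoods of a point form a directed system.

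\begin{definition}
Let $Z$ be a germ of an analytic set at $x\in M$. If $Z\neq M$, then $\N_Z$ is the space of germs at $x$ of smooth forms $\phi$ on $M\setminus Z$ such that $\pi^*\phi$ is a section of $\Ls_D(*D)$ for some model $\pi$ for $Z$. The subspace $\N^\circ_Z$ is defined in the same way with $\Ls_D$. We put $\N_M=\N^\circ_M=0$. Identifying forms that agree on a dense open set, we let
\[
\Ss_{M,x}=\sum_Z\N_Z,
\]
where $Z$ runs through all germs at $x$, including the empty one.
\end{definition}

Notice that $\N_\emptyset=\N^\circ_\emptyset=\E_{M,x}$. By \eqref{pull}, a model in the definition can be replaced by any model that dominates it. The defining condition persists at nearby points, so the $\Ss_{M,x}$ are the stalks of a sheaf $\Ss_M$. Products and derivatives are taken pointwise on a dense open set.

\begin{lemma}\label{rules}
Let $Z,W$ be germs of analytic sets at $x$.
\begin{itemize}
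\item[(i)] $\dbar\N_Z\subset\N_Z$ and $\N_Z\w\N_W\subset\N_{Z\cup W}$.
\item[(ii)] $\N_Z\subset\N_{Z\cap W}+\N_{Z\cup W}$.
\item[(iii)] $\N_Z$ is preserved by holomorphic vector fields.
\item[(iv)] If the zero set of the ideal $\J$ is contained in $Z$, then $\N_Z=\J\N_Z$.
\end{itemize}
Statements \emph{(i)} and \emph{(ii)} also hold for $\N^\circ$.
\end{lemma}

\begin{proof}
We may assume that $Z,W\ne M$. The first part of (i) is clear. For the second, use a model for $Z\cup W$ that maps to the models of both factors. Each component of its divisor lies over $Z$ or over $W$, so one of the two numerators is null along it.

For (ii), let $\phi\in\N_Z$ come from the blow-up of $\ia$. Let the tuple $a$ generate $\ia$, and let the tuple $b$ define $W$. Put $\rho=\chi(|b|^2/|a|^2)$, where $\chi$ is smooth, equal to $1$ on $[0,1/2]$, and equal to $0$ on $[1,\infty]$. On a manifold where the ideal $(a,b)$ is invertible, we have locally $(a,b)=h(a',b')$ with $(a',b')\ne0$, and $\rho$ is smooth. First take such a model for $Z\cap W$. Near the support of $\rho$ we have $a'\ne0$. There $h$ generates $\ia$, so the map to $M$ lifts to the blow-up of $\ia$, and $Z$ and $Z\cap W$ have the same inverse image. By \eqref{pull}, $\rho\phi\in\N_{Z\cap W}$. Next take a model for $Z\cup W$ on which both $\ia$ and $(a,b)$ are invertible. Near the support of $1-\rho$ we have $b'\ne0$, so there $Z\cup W$ and $Z$ have the same inverse image. Hence $(1-\rho)\phi\in\N_{Z\cup W}$. No poles have been introduced in these arguments.

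A holomorphic vector field lifts to a meromorphic one on a model, with poles in $D$, and $\Ls_D$ is preserved by holomorphic vector fields. This gives (iii). Finally, if $\J=(f_1,\dots,f_l)$, then $\phi=\sum f_j(\bar f_j/|f|^2)\phi$. On a model for $Z$ where $\J$ is invertible, $\bar f_j/|f|^2$ is a section of $C^\infty(*D)$, and (iv) follows.
\end{proof}

Thus $\Ss_M$ is a dg algebra. The next result says that the elements of $\N_Z$ can consistently be declared to vanish on $Z$.

\begin{proposition}\label{pullback}
A holomorphic map $g\colon M_1\to M$ of manifolds induces a unique homomorphism of dg algebras $g^*\colon\Ss_M\to g_*\Ss_{M_1}$ that takes each $\phi\in\N_Z$ to the element of $\N_{g^{-1}Z}$ given by the usual pullback outside $g^{-1}Z$. In particular, $g^*\N_Z=0$ if $g$ maps into $Z$. These homomorphisms are compatible with composition, and $g^*\N_Z^\circ\subset\N^\circ_{g^{-1}Z}$.
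\end{proposition}

\begin{proof}
Let $\phi\in\N_Z$ come from the blow-up of $\ia$, and assume that $g^{-1}Z$ is a proper germ. Applying \eqref{pull} to a model for $g^{-1}Z$ on which $g^*\ia$ is invertible, we see that the usual pullback is in $\N_{g^{-1}Z}$, and similarly for $\N^\circ$.

It remains to show that $g^*$ is well-defined on sums, since the other statements can then be checked on each $\N_Z$. Assume that $\sum\phi_i=0$, where $\phi_i\in\N_{Z_i}$ comes from the blow-up of $\ia_i$. We may take $M_1$ to be a small ball and $M$ to be open in $\C^N$. Let $\psi$ be the sum of those $\phi_i$ for which $g(M_1)\not\subset Z_i$, and let $y_1$ be a point such that $g(y_1)$ lies in none of these $Z_i$. Then $\psi$ is smooth near $g(y_1)$, and we must prove that its usual pullback vanishes near $y_1$.

Choose $v\in\C^N$ such that the germ of the line $\tau\mapsto g(y_1)+\tau v$ is contained in no $Z_i$, and put $G(y,\tau)=g(y)+\tau v$. For each of the remaining indices, $G^*\ia_i$ is a non-zero ideal that vanishes on $\{\tau=0\}$. Near $(y,0)$, for generic $y$ close to $y_1$, it is therefore generated by a positive power of $\tau$. There $G$ lifts to the blow-up of $\ia_i$. Since $-\psi$ is the sum of the remaining $\phi_i$, \eqref{pull} shows that $\tau^kG^*\psi$ is null along $\{\tau=0\}$ for some $k$. Applying $\partial_\tau^k$ and pulling back to $\{\tau=0\}$ we get $g^*\psi=0$ near $y$. By continuity this holds near $y_1$.
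\end{proof}

\begin{corollary}\label{nullcor}
Let $S$ be a germ of a submanifold. If a smooth form $\psi$ is a sum of elements of spaces $\N_{Z_i}$, where all $Z_i$ contain $S$, then $\psi$ is null along $S$.
\end{corollary}

\begin{proof}
By Lemma~\ref{rules}~(iii), each $\partial_w^\alpha\psi$ is again such a sum, so its pullback to $S$ vanishes. Now use Lemma~\ref{crit}.
\end{proof}

\section{Flatness and exactness (the embedded context)}\label{embsec}

In this section and the next we fix $x\in M$, write $\Ok=\Ok_{M,x}$, and fix germs of analytic sets $\Sigma\subset A$ such that $A\setminus\Sigma$ is smooth. Put
\begin{equation}\label{Tdef}
T=\N_A+\sum_{Z\subset\Sigma}\N_Z,
\end{equation}
and define $T^\circ$ in the same way with $\N^\circ$. By Lemma~\ref{rules}, both are subalgebras of $\Ss_{M,x}$ that are closed under $\dbar$. If $\Sigma=A=M$, then $T=\Ss_{M,x}$.

\begin{proposition}\label{embedded}
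The $\Ok$-module $T$ is flat, and $G\otimes_\Ok T$ is a resolution of $G$ for every $\Ok$-module $G$. For every ideal $\J\subset\Ok$, the image of $T^\circ$ in $T/\J T$ is a resolution of $\Ok/\J$.
\end{proposition}

By a \emph{flag} we mean a sequence of germs of analytic sets
\[
\emptyset=Z_0\subsetneq Z_1\subsetneq\dots\subsetneq Z_m=M
\]
that includes $\Sigma$ and $A$, whose members other than $A$ and $M$ lie in $\Sigma$, and whose \emph{strata} $S_j=Z_{j+1}\setminus Z_j$ are smooth. Given a flag we put
\[
F_j=\sum_{i\ge j}\N_{Z_i}\subset T,\qquad F^\circ_j=\sum_{i\ge j}\N^\circ_{Z_i}\subset T^\circ.
\]

\begin{lemma}\label{flags}
Given finitely many elements of $T$ and of $T^\circ$, there is a flag such that they lie in $F_0$ and $F_0^\circ$, respectively.
\end{lemma}

\begin{proof}
Besides $A$, only finitely many germs $Z\subset\Sigma$ are involved. We construct the flag downwards from $\Sigma$. If $V\ne\emptyset$ is the last member chosen, pick an irreducible component $V_1$ of $V$. Let the next member be the union of the other components and any proper subgerm of $V_1$ that contains $(V_1)_{sing}$, as well as $V_1\cap Z$ for each of our germs $Z\not\supset V_1$. The process stops since $\Ok$ is Noetherian.

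For each of our germs $Z$, every stratum is now either contained in $Z$ or disjoint from it. Thus $(Z\cup Z_j)\cap Z_{j+1}$ is $Z_{j+1}$ or $Z_j$, and Lemma~\ref{rules}~(ii) gives
\[
\N_{Z\cup Z_j}\subset F_0+\N_{Z\cup Z_{j+1}}.
\]
Since $Z_0=\emptyset$ and $\N_M=0$, we get $\N_Z\subset F_0$. The same argument applies to $\N^\circ$.
\end{proof}

\begin{lemma}\label{graded}
Let $K_j$ be the space of $\phi\in\N_{Z_j}$ that are null along $S_j$. Then
\[
\N_{Z_j}\cap F_{j+1}=K_j\subset\N_{Z_{j+1}},\qquad K_j\cap\N^\circ_{Z_j}\subset\N^\circ_{Z_{j+1}}.
\]
Consequently,
\begin{equation}\label{gr}
F_j/F_{j+1}=\N_{Z_j}/K_j=\varinjlim_\pi\big(\pi_*\Q(*D)\big)_x,
\end{equation}
where $\pi$ runs through the models for $Z_j$ adapted to $S_j$, and $\Q=\Ls_D/\Ls_{D,S'}$.
\end{lemma}

\begin{proof}
Corollary~\ref{nullcor}, applied at the points of $S_j$, shows that $\N_{Z_j}\cap F_{j+1}\subset K_j$. Let $\phi\in\N_{Z_j}$ come from an adapted model $\pi\colon U'\to U$. Since $\pi^{-1}S_j$ is dense in $S'$, Lemma~\ref{crit} shows that $\phi\in K_j$ if and only if $\pi^*\phi$ is a section of $\Ls_{D,S'}(*D)$. Assume that this holds, and take a model for $Z_{j+1}$ that maps to $U'$. (If $Z_{j+1}=M$, then $K_j=0$ and there is nothing to prove.) Each component of its divisor is mapped into $S'$ or into a component of $D$, so the numerator of $\pi^*\phi$ pulls back to a form that is null along it. Hence $\phi\in\N_{Z_{j+1}}$, and $\phi\in\N^\circ_{Z_{j+1}}$ if there is no denominator. Finally, \eqref{gr} follows from the exactness of $\pi_*$ and of direct limits.
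\end{proof}

\begin{proof}[Proof of Proposition~\ref{embedded}]
Fix a flag, and let $\pi\colon U'\to U$ be as in \eqref{gr}. For germs at $x$ of coherent sheaves $\G$, the functor
\[
\G\mapsto\big(\pi_*(\pi^*\G\otimes\Q(*D))\big)_x
\]
is exact. In fact, $\pi^*$ is exact up to coherent sheaves supported in $D$, these are killed by $(*D)$, the sheaf $\Q$ is flat by Proposition~\ref{local}, and $\pi_*$ is exact on $C^\infty$-modules. A finite presentation of $\G$ then identifies the functor with $\G_x\otimes(\pi_*\Q(*D))_x$. Hence $(\pi_*\Q(*D))_x$ is flat. By \eqref{gr} all $F_j/F_{j+1}$ are flat, and so is $F_0$. By Lemma~\ref{flags}, every finite subset of $T$ lies in a flat submodule. Thus $T$ is flat, by the equational criterion.

Let $V_j=(\V_{Z_j})_x$, so that $V_0=\E_{M,x}$ and $V_m=0$. We have
\[
V_j=(\pi_*\V_D)_x,\qquad V_{j+1}=(\pi_*\V_{D\cup S'})_x.
\]
Indeed, the inverse of the Jacobian matrix of $\pi$ is meromorphic with poles in $D$. A section of $\V_D$ therefore gives a form on $U\setminus Z_j$ all of whose derivatives decrease faster than any power of the distance to $Z_j$. This proves the first equality, and the second follows since $\pi^{-1}S_j$ is dense in $S'$. In particular $V_j\subset F_j$. By Proposition~\ref{local} and \eqref{gr}, each map $V_j/V_{j+1}\to F_j/F_{j+1}$ is a quasi-isomorphism, and hence so is $\E_{M,x}\to F_0$. The classical Dolbeault-Grothendieck lemma and Lemma~\ref{flags} now show that
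\[
0\to\Ok\to T^0\to T^1\to\cdots
\]
is exact. Being a bounded exact complex of flat modules, it stays exact when tensored with $G$.

We turn to the last statement. Let $C_j=F_j/\J F_j$, and let $B_j\subset C_j$ be the image of $F_j^\circ$. By the first part of the proof, $C_{j+1}\subset C_j$ and
\[
C_j/C_{j+1}=\varinjlim_\pi\big(\pi_*(\Q(*D)/\J\Q(*D))\big)_x.
\]
Let $\J'=\Ok_{U'}\cap\J\Ok_{U'}(*D)$. The map
\begin{equation}\label{sat}
\Q/\J'\Q\to\Q(*D)/\J\Q(*D)
\end{equation}
is injective, since $\Q$ is flat and $\Ok_{U'}/\J'$ embeds in $(\Ok_{U'}/\J')(*D)$. It is also a quasi-isomorphism. Indeed, it is obtained by tensoring $\Ok_{U'}/\J'$ with $\Q\to\Q(*D)$, which is a quasi-isomorphism of bounded complexes of flat modules.

The space $\N^\circ_{Z_j}$ maps onto $B_j/B_{j+1}$. If $\phi\in\N_{Z_j}^\circ$ maps to zero in $C_j/C_{j+1}$, then by the injectivity of \eqref{sat}, $\pi^*\phi$ is a section of $\J'\Ls_D+\Ls_{D,S'}$ for some $\pi$. A partition of unity and Lemma~\ref{graded} give $\phi\in\J\N_{Z_j}+\N^\circ_{Z_{j+1}}$. Thus $B_j/B_{j+1}\to C_j/C_{j+1}$ is injective. Its image is $\varinjlim(\pi_*(\Q/\J'\Q))_x$, so it is a quasi-isomorphism. Hence $B_0\to C_0$ is a quasi-isomorphism, and $B_0$ is a resolution of $\Ok/\J$. If now $\phi\in T^\circ$ and $\dbar\phi\in\J T$, then by Lemma~\ref{flags} there is a flag such that $\phi\in F_0^\circ$ and $\dbar\phi\in\J F_0$. The statement follows.
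\end{proof}

\section{A Nullstellensatz}\label{nsssec}

The function $z\bar w$ vanishes on $\{zw=0\}$ but is not a smooth multiple of $zw$. In our algebras there is no such defect; in this case $z\bar w=zw\cdot\bar w/w$.

\begin{proposition}\label{nss}
Let $Y$ be an irreducible germ that is contained in $\Sigma$ or is a component of $A$, and let $\p$ be its ideal. If $\phi\in T$ and the pullback of $\phi$ to $Y_{reg}$ vanishes near $x$, then $\phi\in\p T$.
\end{proposition}

\begin{proof}
For an analytic set $V$ with ideal $\I$, consider the $\Ok_V$-modules
\[
\G_k=(\p+\I^k)/(\p+\I^{k+1}),\quad k\ge0.
\]
They are the homogeneous parts of the structure sheaf of the normal cone $C$ of the subspace of $Y$ defined by $\I$. By Frisch's theorem, \cite{Fr}, the set where $C\to V$ is not flat is analytic, and its image has empty interior. This set is conic, so its image is its intersection with the zero section. Hence all $\G_k$ are locally free outside one nowhere dense analytic subset of $V$.

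By the proof of Lemma~\ref{flags} we can therefore find a flag such that $\phi\in F_0$ and such that, for each $j$, the sheaves $\G_k$ of $V=Z_{j+1}$ are locally free on $S_j$. On the strata outside $\Sigma$ this is automatic, since there $Y$ is locally either empty or equal to the stratum.

Assume that $\phi=\sum_{i\ge j}\phi_i$ with $\phi_i\in\N_{Z_i}$. We shall prove that
\begin{equation}\label{goal}
\phi_j\in\p\N_{Z_j}+K_j.
\end{equation}
Since $K_j\subset F_{j+1}$, and elements of $\p T$ pull back to zero on $Y_{reg}$, the proposition then follows by induction over $j$.

\smallskip
\noindent\emph{Step 1: Division to finite order along the stratum.}
Let $(s,w)$ be any local coordinates at a point of $S=S_j$ such that $S=\{w=0\}$, and let $\I=(w)$. The form $\phi_j$ is smooth there. Let $c$ be the coefficient in $\phi_j$ of some $d\bar s_I$. We claim that
\begin{equation}\label{finite}
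c\in(\p+\I^k+\bar\I)C^\infty,\quad k\ge1.
\end{equation}
The coordinates make $\Ok_M/(\p+\I^k)$ an $\Ok_S$-module, which is locally free since the $\G_k$ are. By Taylor's formula,
\begin{equation}\label{taylor}
C^\infty/(\p+\I^k+\bar\I)C^\infty=\Ok_M/(\p+\I^k)\otimes_{\Ok_S}C^\infty_S.
\end{equation}
Thus $c$ defines a smooth section of a vector bundle on $S$. Its value at $y\in S$ is the class of the holomorphic Taylor series $\hat c_y=\sum\partial^\alpha c(y)(\zeta-y)^\alpha/\alpha!$, where $\zeta=(s,w)$.

If $Y\subset Z_{j+1}$, then near a point of $S$ the set $Y$ is either empty or equal to $S$, because $\G_0$ is locally free. In the first case \eqref{finite} is trivial. In the second, $\p=\I$, and the pullback of $\phi_j$ to $S$ is that of $\phi$. Hence $c$ vanishes on $S$, and \eqref{finite} holds.

If $Y\not\subset Z_{j+1}$, we show that $\hat c_y\in\p\widehat\Ok_{M,y}$ for a dense set of $y\in S$, which suffices. Take a resolution of singularities $p\colon\widetilde Y\to Y$ such that $E=p^{-1}Z_{j+1}$ is a simple normal crossings divisor. We have $p^*\phi=0$, since this holds on a dense open set, so $p^*\phi_j=-\sum_{i>j}p^*\phi_i$. By Corollary~\ref{nullcor}, $p^*\phi_j$ is null along each component of $E$ outside $p^{-1}Z_j$. By Sard's theorem, a dense set of $y\in S$ are regular values of the maps from all these components to $S$. Fix such a $y$; we may assume that $y\in Y$. Let $\tilde y\in p^{-1}(y)$, and let $\{\tau=0\}$ be a component of $E$ through $\tilde y$. Then $p^*s$ and $\tau$ are part of a coordinate system at $\tilde y$. Since $\tau$ divides $p^*w$, the forms $p^*d\bar w$ are null along $\{\tau=0\}$. It follows that $p^*c\in(\bar\tau)$, and so $p^*\hat c_y=0$ in $\widehat\Ok_{\widetilde Y,\tilde y}$. Now $\Ok_Y\to p_*\Ok_{\widetilde Y}$ is injective, and Grauert's comparison theorem, \cite[Chapter~III]{BS}, identifies the completion of $(p_*\Ok_{\widetilde Y})_y$ with $\varprojlim_k\Gamma(\widetilde Y,\Ok_{\widetilde Y}/\mathfrak m_y^k\Ok_{\widetilde Y})$. Hence $\widehat\Ok_{Y,y}\to\prod_{\tilde y}\widehat\Ok_{\widetilde Y,\tilde y}$ is injective, and \eqref{finite} is proved.

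\smallskip
\noindent\emph{Step 2: The poles grow linearly with the order.}
Let $\phi_j$ come from a model $\pi\colon U'\to U$ adapted to $S$. From now on $\I$ denotes the ideal of $S'$, and the $\G_k$ are formed on $U'$ from $\I$ and $\p\Ok_{U'}$. At a point of $S'$, write $\pi^*\phi_j=t^{-l}\sum c_I\theta_I$ as in \eqref{basis}, and let $c=c_I$, where $\theta_I$ contains no $d\bar w_i$. Consider the coherent ideals
\[
\Ps_k=\Ok_{U'}\cap(\p\Ok_{U'}+\I^k)(*D).
\]
The $\Ok_{S'}$-module $\Ok_{U'}/\Ps_k$ is locally free outside $D$ and has no $t$-torsion. It is thus torsion free, and embeds locally in a free module. By (M1), a section of $\Ok_{U'}/\Ps_k\otimes C^\infty_{S'}$ that vanishes outside $D$ must vanish. In view of \eqref{finite} and the analogue of \eqref{taylor}, we get
\begin{equation}\label{satk}
c\in(\Ps_k+\bar\I)C^\infty,\quad k\ge1,
\end{equation}
also at the points of $S'\cap D$.

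On the normal cone defined by the new $\G_k$, the holomorphic functions with support over $D$ form a coherent sheaf. Near the compact part of the zero section that lies over $x$, this sheaf is annihilated by a power $\I_D^e$ of the ideal of $D$. After shrinking $U$, therefore, $t^e$ annihilates the $t$-torsion of all the $\G_k$. Applying this to $\G_0,\dots,\G_{k-1}$ in turn, we find that
\begin{equation}\label{linear}
t^{ek}\Ps_k\subset\p\Ok_{U'}+\I^k,\quad k\ge1.
\end{equation}

\smallskip
\noindent\emph{Step 3: A further blow-up absorbs the poles.}
Take an adapted model $U''$ that dominates $U'$ and on which $\I+\I_D^e$ is invertible. Let $D''$, $S''$, $\I''$ be the corresponding objects, and put $\p''=\Ok_{U''}\cap\p\Ok_{U''}(*D'')$. We omit pullbacks from the notation. At a point of $S''$ the invertible ideal $(w,t^e)$ is generated by $t^e$ or by one of the $w_i$. The latter is impossible, since the zero set of the ideal lies in $D''$, whereas $w_i$ vanishes on $S''$. Hence $w_i/t^e$ is holomorphic and vanishes on $S''$, that is, $\I\Ok_{U''}\subset t^e\I''$.

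If $f\in\Ps_k$, then \eqref{linear} gives $t^{ek}(f-f')\in\p\Ok_{U''}$ for some $f'\in(\I'')^k$. Thus $f\in\p''+(\I'')^k$, and by \eqref{satk},
\[
c\in\big(\p''+(\I'')^k+\overline{\I''}\big)C^\infty,\quad k\ge1.
\]
By Krull's intersection theorem, the full Taylor series of $c$ at each point of $S''$ lies in the ideal generated by $\p''$ and $\overline{\I''}$. At other points this is trivial. By (M2), $c\in(\p''+\overline{\I''})C^\infty$.

The forms $\theta_I$ pull back to sections of $\Ls_{D''}$, and to sections of $\Ls_{D'',S''}$ if they contain some $d\bar w_i$. So on $U''$ the form $\phi_j$ is locally in $\p\Ls_{D''}(*D'')+\Ls_{D'',S''}(*D'')$. A partition of unity now gives \eqref{goal}.
\end{proof}

\begin{corollary}\label{inj}
Let $\J$ be an ideal with zero set $A$ whose embedded components lie in $\Sigma$.
\begin{itemize}
\item[(i)] The map $T/\J T\to\Ss_{M,x}/\J\Ss_{M,x}$ is injective.
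\item[(ii)] If $\J$ has no embedded components, then a section of $\Ss_M/\J\Ss_M$ near $x$ that vanishes on a dense open subset of $A$ has zero germ at $x$.
\end{itemize}
\end{corollary}

\begin{proof}
Both statements make sense with $\Ok/\J$ replaced by any germ of a coherent sheaf. Since $T$ and $\Ss_M$ are flat, they pass to submodules and to extensions. For $\Ok/\p$, where $\p$ is an associated prime of $\J$, they follow from Proposition~\ref{nss}; for (ii) we apply it with $T=\Ss_{M,x}$. Now $\Ok/\J$ embeds in a finite direct sum of modules $\Ok/\mathfrak q$, where $\mathfrak q$ is $\p$-primary for such a $\p$. The ideals $(\mathfrak q:\p^k)$ give a finite filtration of $\Ok/\mathfrak q$ whose quotients are torsion free over $\Ok/\p$, and these embed in finite direct sums of copies of $\Ok/\p$.
\end{proof}

\section{The sheaves $\Ss_{X,\Sigma}$ (the intrinsic context)}\label{intsec}

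\begin{definition}\label{Sdef}
Let $X$ be the closed subspace of $M$ defined by $\J$, and let $\Sigma\supset X_{sing}$ be an analytic subset of $X$. We put $\Ss_X=\Ss_M/\J\Ss_M$. The subsheaves $\Ss_{X,\Sigma}$ and $\Ss^\circ_{X,\Sigma}$ have as stalks the images of $\sum_{Z\subset\Sigma}\N_Z$ and $\sum_{Z\subset\Sigma}\N^\circ_Z$, respectively.
\end{definition}

Let $A$ be the zero set of $\J$. By Lemma~\ref{rules}~(ii) and (iv),
\begin{equation}\label{cut}
\N_Z\subset\N_{Z\cap A}+\J\Ss_{M,x},\qquad\N^\circ_Z\subset\N^\circ_{Z\cap A}+\J\Ss_{M,x}
\end{equation}
for every germ $Z$. In particular $\Ss_{X,X}=\Ss_X$. Moreover $\N_A=\J\N_A$, so Corollary~\ref{inj}~(i) gives
\begin{equation}\label{stalk}
(\Ss_{X,\Sigma})_x=T/\J T,
\end{equation}
with $T$ as in \eqref{Tdef}, and $(\Ss^\circ_{X,\Sigma})_x$ is the image of $T^\circ$ in this quotient.

\begin{proposition}\label{intrinsic}
The sheaves in Definition~\ref{Sdef} are independent of the embedding, and so are defined on every complex space. A holomorphic map $f\colon X_1\to X$ induces a homomorphism of dg algebras $f^*\colon\Ss_X\to f_*\Ss_{X_1}$, compatibly with composition. If $f^{-1}\Sigma\subset\Sigma_1$, then $f^*$ maps $\Ss_{X,\Sigma}$ to $\Ss_{X_1,\Sigma_1}$ and $\Ss^\circ_{X,\Sigma}$ to $\Ss^\circ_{X_1,\Sigma_1}$.
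\end{proposition}

\begin{proof}
Given local embeddings, $f$ extends locally to a map $g\colon M_1\to M$ such that $g^*\J\subset\J_1$. Proposition~\ref{pullback} then gives a homomorphism $\Ss_M/\J\Ss_M\to\Ss_{M_1}/\J_1\Ss_{M_1}$. If $g'$ is another extension, then $(g,g')\colon M_1\to M\times M$ pulls back the ideal $\I_\Delta$ of the diagonal into $\J_1$. Let $p_1,p_2\colon M\times M\to M$ be the projections, and let $\phi\in\Ss_{M,x}$. The pullback of $p_1^*\phi-p_2^*\phi$ to the diagonal vanishes, so this form is in $\I_\Delta\Ss_{M\times M}$ by Proposition~\ref{nss}. Applying $(g,g')^*$ we find that $g^*\phi-(g')^*\phi\in\J_1\Ss_{M_1}$.

Thus the homomorphism depends only on $f$, and it is compatible with composition. The last statement follows from Proposition~\ref{pullback} and \eqref{cut}. Taking $f$ to be the identity, we get canonical isomorphisms between the sheaves defined by different embeddings.
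\end{proof}

Assume for a moment that $X$ is reduced and of pure dimension $n$. By Corollary~\ref{inj}~(ii), a germ of $\Ss_X$ is determined by the smooth form that it defines on a dense open subset of $X_{reg}$. This form is semi-meromorphic on a resolution of $X$ where the finitely many ideals $\ia$ involved are invertible or zero on each component. Taking principal values, we thus identify $\Ss_X$ with a sheaf of locally almost semi-meromorphic currents.

We recall some notions from \cite[Sections~2--4]{AS}. Such currents belong to the sheaf $\mathcal W^X$ of pseudomeromorphic currents with the standard extension property. A local embedding of $X$ and a Hermitian free resolution $(E,f)$ of $\Ok_X$ determine an almost semi-meromorphic \emph{structure form} $\omega=\sum\omega_k$, where $\omega_k$ has bidegree $(n,k)$, such that $\nabla_f\omega=0$ for $\nabla_f=f-\dbar$. A current $\mu\in\mathcal W^X$ is in $\Dom\dbar_X$ if there is $\tau\in\mathcal W^X$ such that
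\begin{equation}\label{strong}
-\nabla_f(\mu\w\omega)=\tau\w\omega
\end{equation}
for all structure forms. In that case $\dbar\mu=\tau$ as currents, \cite[Lemma~4.1]{AS}.

\begin{proposition}\label{currents}
If $X$ is reduced and of pure dimension, then $\Ss_X$ is a subcomplex of $\Dom\dbar_X$.
\end{proposition}

\begin{proof}
It is enough to verify \eqref{strong} when $\mu$ and $\tau$ are the currents defined by $\phi\in\N_Z$ and $\dbar\phi\in\N_Z$. Both vanish on the components of $X$ that lie in $Z$. Let the tuple $a$ generate the ideal of a model for $\phi$. Put $\chi_\delta=\chi(|a|/\delta)$, where $\chi$ is smooth, $0$ near $0$, and $1$ near $\infty$. Since $\chi_\delta\phi$ is smooth,
\[
-\nabla_f(\chi_\delta\mu\w\omega)=\chi_\delta\tau\w\omega+\dbar\chi_\delta\w\mu\w\omega,
\]
and we have to see that the last term tends to $0$ with $\delta$. On a suitable resolution $p$ of the remaining components, $p^{-1}Z$ is locally a union of coordinate hyperplanes and $p^*(\phi\w\omega)=\gamma\w\beta/\zeta^\alpha$, where $\gamma\in\Ls_{p^{-1}Z}$ and $\beta$ is smooth. The limit of $p^*\dbar\chi_\delta\w\gamma\w\beta/\zeta^\alpha$ is a sum of terms with a factor $\gamma\w\dbar(1/\zeta_i^{\alpha_i})$, where $\{\zeta_i=0\}\subset p^{-1}Z$. They all vanish, since $\gamma\in(\bar\zeta_i,d\bar\zeta_i)$.
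\end{proof}

\begin{proof}[Proof of Theorems~\ref{main} and \ref{functor}]
The sheaves $\Ss_{X,\Sigma}$ are dg algebras that contain the classes of all smooth ambient forms. In particular they are fine. Properties (ii) and (iii) follow from \eqref{stalk} and Proposition~\ref{embedded}, and (v) follows from Proposition~\ref{currents}. By \eqref{gr} and Proposition~\ref{local}, $F_0/\N_A$ vanishes in degrees above $\dim A$ for every flag. Since $\N_A=\J\N_A$, so does $T/\J T$.

If $x\notin\Sigma$, then $A=\{w=0\}$ is smooth at $x$ and $T=\E_{M,x}+\N_A$. Lemma~\ref{graded} gives $T/\N_A=\E_{M,x}/(\bar w,d\bar w)$, so $T/\J T$ is the stalk of \eqref{smooth}. The pullbacks were constructed in Proposition~\ref{intrinsic}, and the formula for $\Ss_Y$ is immediate from Definition~\ref{Sdef}. Finally we put $\Rs_X=\Ss_{X,X_{sing}}$. Then (i) has just been proved, and (iv) follows from (i) and Corollary~\ref{inj}~(ii).
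\end{proof}

\begin{proof}[Proof of Theorem~\ref{nopoles}]
The first statement follows from \eqref{stalk} and Propositions~\ref{embedded} and \ref{intrinsic}. Let $X$ be reduced, and let $\phi=\sum\phi_i$, where $\phi_i\in\N^\circ_{Z_i}$ and $Z_i\subset X_{sing}$. A local resolution of $X$ on which the ideals of the models are invertible lifts to each of the models, so $\phi$ pulls back to a smooth form on it. On a component of dimension $n$, a $(0,q)$-form satisfies
\[
|\phi|^2dV=c_{n,q}\,\phi\w\bar\phi\w\beta^{n-q},
\]
where $\beta$ is the ambient K\"ahler form. The right hand side is smooth on the resolution, and so $\phi\in L^2_{loc}$. If $q=0$, then the pullback of $\phi_i$ to its model is smooth and vanishes on $D$. Hence $\phi_i$, extended by $0$ on $Z_i$, is continuous.
\end{proof}

\section{Three counterexamples}\label{exsec}

Failures of the holomorphic Poincar\'e lemma on singular spaces are well known, see, e.g., \cite{Jo}. For Theorem~\ref{nogo} we need one that persists when the primitive is allowed to be any collection of forms on the components that agree on the intersections.

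\begin{proof}[Proof of Theorem~\ref{nogo}]
Let $a_0(x)=x^2$ and $a_i(x)=i\cdot x$ for $i=1,\dots,6$. Let $X\subset\C^3_{x,y,z}$ be the union of the fourteen smooth surfaces $\{y=a_i(x)\}$ and $\{z=a_j(x)\}$, $0\le i,j\le6$. Assume that $\mathscr C$ exists. By (b), the pullback to $X$ of $\bar x\,d\bar y\w d\bar z$ is closed, so by (c) it has a primitive in $\mathscr C^1_{X,0}$. By (a), this primitive pulls back to smooth forms on the surfaces, and by functoriality these agree on the curves $x\mapsto(x,a_i(x),a_j(x))$.

Take their Taylor series at $0$, put the holomorphic variables equal to $0$, and conjugate. This operation commutes with our pullbacks and turns $\dbar$ into $d$. We get formal holomorphic $1$-forms $u_i(x,z)$ and $v_j(x,y)$ that agree on the curves and satisfy
\[
du_i=xa_i'\,dx\w dz,\qquad dv_j=-xa_j'\,dx\w dy.
\]
Let $P_i(x)=\int_0^xsa_i'(s)\,ds$. Then $u_i=P_i\,dz+dF_i$ and $v_j=-P_j\,dy+dG_j$, for formal power series $F_i$ and $G_j$ without constant terms. Agreement on the curves means that
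\begin{equation}\label{cocycle}
\Phi_{ij}(x):=\int_0^x(P_ia_j'+P_ja_i')\,ds=G_j(x,a_i(x))-F_i(x,a_j(x)).
\end{equation}
If we write $a_i=\alpha_ix+\beta_ix^2$, then
\[
\Phi_{ij}=\tfrac13\alpha_i\alpha_jx^3+\tfrac5{12}(\alpha_i\beta_j+\beta_i\alpha_j)x^4+\tfrac8{15}\beta_i\beta_jx^5.
\]
Let $b_i=a_i/x$ and $\lambda_i=\prod_{l\ne i}(b_i-b_l)^{-1}$. The $\lambda_i$ are units in $\C[[x]]$, and by Lagrange interpolation, $\sum_i\lambda_ib_i^k=0$ for $0\le k\le5$. Hence $\sum_i\lambda_iG(x,a_i(x))$ is divisible by $x^6$ for every formal power series $G$. By \eqref{cocycle}, so is $\sum\lambda_i\lambda_j\Phi_{ij}$. On the other hand, $\sum\lambda_i\beta_i=\lambda_0$, and the case $k=1$ gives $\sum\lambda_i\alpha_i=-x\lambda_0$. Thus
\[
\sum_{i,j}\lambda_i\lambda_j\Phi_{ij}=\big(\tfrac13-\tfrac56+\tfrac8{15}\big)\lambda_0^2x^5=\tfrac1{30}\lambda_0^2x^5,
\]
which is a contradiction.
\end{proof}

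\begin{example}[Flatness forces poles]\label{lines}
Let $X=\{\ell P=0\}\subset\C^2$, where $\ell=w-\sqrt{-1}\,z$ and $P=\prod_{k=1}^4(w-kz)$. The smooth function $\psi=z\bar w-\bar zw$ vanishes where $P=0$, so $\ell\psi=0$ on $X$. The annihilator of $\ell$ in $\Ok_{X,0}$ is generated by $P$. In any flat $\Ok_{X,0}$-module of germs of functions on $X_{reg}$ that contains $\psi$, we must therefore have $\psi=Pv$ for some $v$. On the line $\ell=0$ we get $|v|\sim|z|^{-2}$, so $v$ is not locally integrable.
\end{example}

Finally we show that the complex $\Dom\dbar_X$ cannot take the place of $\Ss_X$.

\begin{proposition}\label{dom}
Let $X\subset\C^2_z\times\C^2_w$ be the union of the planes $X_1=\{w=0\}$ and $X_2=\{z=0\}$. Then $\Dom\dbar_X$ is not exact in degree $1$ at the origin.
\end{proposition}

\begin{proof}
Let $r=|(z,w)|$ and $\chi_\delta=\chi(r/\delta)$, with $\chi$ as in the proof of Proposition~\ref{currents}. By \cite[Lemma~4.1]{AS}, a current $\mu\in\mathcal W^X$ that is smooth on $X_{reg}$ is in $\Dom\dbar_X$ if and only if
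\begin{equation}\label{bdry}
\dbar\chi_\delta\w\mu\w\omega\to0,\quad\delta\to0,
\end{equation}
for every structure form $\omega=\omega_0+\omega_1$ at $0$.

We first claim that $|\omega_0|=O(1/r)$ for all of them. Consider an embedding of $(X,0)$ in $(\C^N_\zeta,0)$ and a resolution $(E,f)$. By \cite[Proposition~3.3]{AS}, $\omega_0=\sigma\vartheta$. Here $\vartheta$ is holomorphic on $X_{reg}$, and hence bounded by Hartogs' theorem, and $\sigma$ is the pointwise minimal inverse of any holomorphic matrix $g$ whose transpose generates the kernel of $f_{N-1}^*$. The sequence $0\to\Ok_X\to\Ok_{X_1}\oplus\Ok_{X_2}\to\C\to0$ shows that $\operatorname{Ext}^{N-1}(\Ok_{X,0},\Ok)=\C$ and $\operatorname{Ext}^N(\Ok_{X,0},\Ok)=0$. So the last map in the minimal resolution is a column whose entries generate the maximal ideal. Any resolution is the direct sum of the minimal one and a trivial complex. In suitable frames, $f_{N-1}$ is therefore the direct sum of the column $\zeta$ and a constant matrix. We can take $g$ to be the direct sum of exterior multiplication by $\zeta$ and a constant matrix. Then $|\sigma|=O(1/r)$ for any metrics, and the claim follows.

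Let $u=|z_1|^2/|z|^2$ on $X_1$ and $u=0$ on $X_2$. The form $\mu=\dbar u$ is almost semi-meromorphic and $O(1/r)$. It satisfies \eqref{bdry}: the term with $\omega_1$ vanishes for degree reasons, and the term with $\omega_0$ has mass $O(\delta)$. Thus $\mu$ is a closed element of $\Dom\dbar_X$. Assume that it has a primitive $v\in\Dom\dbar_X$ near $0$. Then $v=u+h_i$ on $X_i\setminus\{0\}$, where $h_i$ is holomorphic on $X_i$ by Hartogs' theorem.

The ideal of $X$ in $\C^4$ is $(z)(w)$. Resolve it by the tensor product of the Koszul resolutions of the ideals $(z)$ and $(w)$, with the standard metrics. The maps $f_1,f_2,f_3$ are homogeneous of degrees $2,1,1$ and equivariant under $SU(2)\times SU(2)$, which acts trivially on the line bundles $E_0$ and $E_3$. The direct image of $\omega_1$ in $\C^4$ is $R_3\w dz_1\w dz_2\w dw_1\w dw_2$, where the residue current $R_3$ of the resolution is homogeneous of degree $-4$, see \cite[Section~3]{AS}. Hence $\omega_1$ is invariant under dilations and under $SU(2)\times SU(2)$. Its pullback to the unit sphere in $X_i$ is thus a constant $c_i$ times the normalized volume form.

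For the function that equals $e_i\in\C$ on $X_i$, condition \eqref{bdry} with this $\omega$ says that $c_1e_1+c_2e_2=0$. By the holomorphicity criterion $(i)'$ in \cite[Section~3]{AS}, it holds precisely when $e_1=e_2$. So $c_1=-c_2\ne0$. The automorphism $z_1\mapsto az_1$, $a>0$, preserves $\Dom\dbar_X$, since all embeddings are allowed in its definition. Condition \eqref{bdry} for the pullback of $v$ now shows that the mean value of
\[
\frac{a^2|z_1|^2}{a^2|z_1|^2+|z_2|^2}
\]
over the unit sphere equals $h_2(0)-h_1(0)$ for every $a>0$. This is impossible, since the mean value is strictly increasing in $a$.
\end{proof}

\end{document}
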